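\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fthree}{{\mathbb F}_{3}}
\newcommand{\fthreen}{{\mathbb F}_{3^n}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\Tr}{{\operatorname{Tr}}}

\begin{document}

\pagestyle{plain}

\title{A short proof for the Carlet--Kholosha class of cubic ternary not weakly regular bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle
\thispagestyle{plain}

\begin{abstract}
Few not weakly regular bent functions with a short univariate representation are known. Carlet and Kholosha recently found an infinite
class of cubic trinomials mapping $\F_{3^{4k}}$ to $\F_{3^k}$ whose components are all of this kind. We give a short and self-contained
proof of their theorem. The cubic part of the trinomial is a product of three linear forms. Splitting the field along these forms puts
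every component in Maiorana-McFarland form, built from quadratic forms that are nondegenerate by one parity argument. The signs of these
quadratic forms add up to $1$, so they cannot all be equal.

The proof also gives more. The concatenation structure and the bentness of the dual, previously obtained for one component and special
parameters, hold for all components and all parameters. We also find how often each sign occurs in the Walsh spectrum.
\end{abstract}

\section{Introduction}
 \label{sec:intro}
The study of bent functions began with Rothaus \cite{Ro76} in the Boolean case and was carried over to odd characteristic by Kumar, Scholtz
and Welch \cite{KuScWe85}. In odd characteristic, each Walsh coefficient of a bent function carries a sign, and the function is weakly
regular when this sign is the same everywhere. Functions for which it varies are usually obtained by gluing together simpler ones (see the
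survey \cite{Mei22}). Carlet and Kholosha \cite[Theorem~6]{CaKh25} gave a direct univariate construction, namely a class of cubic ternary
vectorial bent trinomials with no weakly regular component. Their proof, the only one we are aware of, rests on a long case analysis of
second-order derivatives and, for the statement on the dual, on a separate computation in an explicit basis. In the first part of this
paper, we rewrite the trinomial using the decomposition of the field under the Frobenius map. In the second part, we read off all the
claims of their theorem from the resulting formula. We use no result of \cite{CaKh25}, and nothing beyond linear algebra and basic facts on
finite fields.

\section{Preliminaries}
 \label{sec:prel}
This section fixes the notation, recalls the one standard construction that we need, and describes the earlier proof.

\subsection{Definitions and Basic Properties}
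 \label{ssec:def}
Put $\omega=e^{2\pi i/3}$. For $k$ dividing $n$, write $\Tr^n_k$ for the trace from $\fthreen$ onto $\F_{3^k}$, and $\Tr_n=\Tr^n_1$. A
function $f:\fthree^n\to\fthree$ is \emph{bent} if its Walsh transform
\[W_f(y)=\sum_{x\in\fthree^n}\omega^{f(x)-x\cdot y}\]
has absolute value $3^{n/2}$ everywhere. For even $n$, one then has $W_f(y)=\pm3^{n/2}\omega^{f^*(y)}$ (see \cite{KuScWe85}), which defines
the \emph{sign} at $y$ and the \emph{dual} $f^*$. The bent function $f$ is \emph{weakly regular} if the sign does not depend on $y$, and
\emph{dual-bent} if $f^*$ is bent. It is \emph{cubic} if its reduced polynomial in $n$ variables has degree three. An invertible linear
change of variables, or another choice of inner product, only composes $W_f$ with a linear permutation. Hence these notions apply to
functions on $\fthreen$, and we may use any basis to check them.

The \emph{components} of $F:\fthreen\to\F_{3^k}$ are the functions $f_\alpha=\Tr_k(\alpha F)$ with $\alpha\in\F_{3^k}^*$, and $F$ is bent if
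all of them are.

\subsection{Constructions}
 \label{ssec:constr}
Following \cite{CaKh25}, a \emph{Maiorana-McFarland (MMF)} function is one that can be written as $x\cdot\psi(y)+h(y)$, where the vectors
$x$ and $y$ may have different lengths. An important case is the concatenation
\begin{equation}
 \label{eq:conc}
f(u,v,w)=u\cdot\pi(v)+g_v(w)\enspace,\qquad u,v\in\fthree^d\enspace,
\end{equation}
where $\pi$ is a permutation of $\fthree^d$ and every $g_v$ is bent. This is the particular form of \cite[Construction~2]{CaKh25}. The idea
of destroying weak regularity by gluing quadratic functions of different signs is due to \c{C}e\c{s}melio\u{g}lu, McGuire and Meidl
\cite{CeMcGMei12}. It was developed in the MMF setting in \cite{CeMeiPo13} and for vectorial functions in \cite{CeMeiPo20,CeMei24} (see
also \cite{Pe26}). The next proposition is a known special case of these constructions. Its short proof is included for completeness.

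\begin{proposition}
 \label{pr:conc}
Let $q=3^k$. For every $v\in\fthree^k$, let $A_v$ be a nonsingular symmetric matrix of order $2k$ over $\fthree$, and put
$\varepsilon_v=q^{-1}\sum_{w\in\fthree^{2k}}\omega^{w^{\top}A_vw}$. Then $\varepsilon_v=\pm1$, and the function
\[f(u,v,w)=u\cdot v+w^{\top}A_vw\]
on $\fthree^k\times\fthree^k\times\fthree^{2k}$ is bent and dual-bent, with sign $\varepsilon_{y_1}$ at the point $(y_1,y_2,y_3)$.
\end{proposition}

\begin{proof}
After diagonalizing $A_v$, the sum $q\varepsilon_v$ is a product of $2k$ factors $1+2\omega^{\pm1}=\pm i\sqrt3$, so $\varepsilon_v=\pm1$. In
$W_f(y_1,y_2,y_3)$, the sum over $u$ is $q$ if $v=y_1$ and zero otherwise. With $A=A_{y_1}$, complete the square:
\[w^{\top}Aw-y_3\cdot w=(w+A^{-1}y_3)^{\top}A(w+A^{-1}y_3)-y_3^{\top}A^{-1}y_3\enspace.\]
Summing over $w$ gives
\[W_f(y_1,y_2,y_3)=\varepsilon_{y_1}\,q^2\,\omega^{-y_1\cdot y_2-y_3^{\top}A_{y_1}^{-1}y_3}\enspace,\]
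so $f$ is bent. The exponent is $f^*$. It has the same shape as $f$, with $(u,v,w)=(-y_2,y_1,y_3)$ and the matrices $-A_v^{-1}$, so it is
bent too.\qed
\end{proof}

In \cite{CaKh25}, bentness of the trinomials is proved by finding, for each nonzero direction, a second direction in which the second-order
derivative is a nonzero constant. This takes several cases, a long trace computation and four congruences between exponents. The form
(\ref{eq:conc}) and dual-bentness are then obtained, for one component and for $k$ odd and $j\in\{0,2k\}$, by expanding the trinomial in the
basis generated by a root of $X^4+X-1$. Failure of weak regularity is deduced in general from an identity for the Walsh transform of
derivatives, to which we return in Remark~\ref{re:deriv}. In our proof, Lemma~\ref{le:split} replaces both computations,
Lemma~\ref{le:par} replaces the congruences, and one sum over the signs replaces the identity.

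\section{Decomposition of the Trinomial}
 \label{sec:split}
From now on, $k\geq1$ and $j\geq0$ are integers with $j\not\equiv k\pmod2$, and
\[n=4k\enspace,\qquad q=3^k\enspace,\qquad r=3^j\enspace,\qquad T=\Tr^n_k\enspace.\]
Fix $b\in\fthreen^*$ with $b^q=-b$, and define $F:\fthreen\to\fq$ by
\begin{equation}
 \label{eq:F}
F(x)=T\big(x^{q+2}-x^{2q+1}+bx^{r+1}\big)\enspace.
\end{equation}
The coefficient in \cite{CaKh25} is $b=\zeta^{t(q+1)/2}$, with $\zeta$ primitive in $\F_{q^2}$ and $t$ odd. It satisfies our condition since
$b^{q-1}=(-1)^t=-1$.

The linear map $x\mapsto x^q$ of $\fthreen$ is annihilated by $X^4-1=(X-1)(X+1)(X^2+1)$, and the three factors are pairwise coprime.
Therefore $\fthreen=U\oplus V\oplus W$, where
\[U=\fq\enspace,\qquad V=\{v:v^q=-v\}=b\,\fq\enspace,\qquad W=\{w:w^{q^2}=-w\}\enspace.\]
These spaces have dimensions $k$, $k$ and $2k$ over $\fthree$, and each is stable under $x\mapsto x^r$. Directly from the definitions,
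\[UV\subseteq V\enspace,\qquad VV\subseteq U\enspace,\qquad(U+V)W\subseteq W\enspace,\qquad w^{q+1}\in V\ \mbox{for}\ w\in W\enspace.\]
The trace $T$ vanishes on $V$ and $W$, and it is the identity on $U$ because $4=1$. For $u\in U$, $v\in V$ and $w\in W$, put
\[u*v=b(uv^r+u^rv)\in U\enspace,\qquad G_v(w)=T\big(vw^{q+1}+bw^{r+1}\big)\enspace.\]
Note that $*$ is bilinear over $\fthree$.

\begin{lemma}
 \label{le:split}
For all $u\in U$, $v\in V$ and $w\in W$,
\[F(u+v+w)=u*v+G_v(w)\enspace.\]
\end{lemma}

\begin{proof}
The conjugates $x_m=x^{q^m}$ of $x=u+v+w$, indexed modulo $4$, are
\[x_0=u+v+w\enspace,\quad x_1=u-v+w^q\enspace,\quad x_2=u+v-w\enspace,\quad x_3=u-v-w^q\enspace.\]
The cubic part of $F$ factors:
\begin{align*}
T\big(x^{q+2}-x^{2q+1}\big)&=\sum_{m}x_m^2(x_{m+1}-x_{m-1})\\
&=(x_0^2-x_2^2)(x_1-x_3)-(x_1^2-x_3^2)(x_0-x_2)\\
&=(x_0-x_2)(x_1-x_3)(x_0+x_2-x_1-x_3)\\
&=2w\cdot2w^q\cdot4v=vw^{q+1}=T\big(vw^{q+1}\big)\enspace.
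\end{align*}
For the quadratic part, expand $bx^{r+1}=b(u+v+w)(u^r+v^r+w^r)$. The terms $bu^{r+1}$ and $bv^{r+1}$ lie in $V$, and the terms $b(u+v)w^r$
and $b(u^r+v^r)w$ lie in $W$, so $T$ annihilates them. What remains is $T(bx^{r+1})=u*v+T(bw^{r+1})$.\qed
\end{proof}

The parity condition on $j$ and $k$ enters only through the next lemma. Its first part is the familiar reason why Albert's twisted fields
\cite{Al61} have no zero divisors.

\begin{lemma}
 \label{le:par}
If $u\in U$, $v\in V$ and $w\in W$ are nonzero, then $u*v\neq0$ and $T(w^{r+1})\neq0$.
\end{lemma}

\begin{proof}
Let $\delta=\pm1$. No field element $z$ satisfies $z^{q+\delta}=z^{r+\delta}=-1$. Otherwise, $z^{(q+\delta)(r+\delta)/2}$ would be equal to
both $(-1)^{(r+\delta)/2}$ and $(-1)^{(q+\delta)/2}$, and these differ because $q-r\equiv2\pmod4$.

For $z=v/u$ we have $z^{q-1}=-1$, hence
\[u*v=bu^rv\,(z^{r-1}+1)\neq0\enspace.\]
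For $z=w^{q-1}$ we have $z^{q+1}=-1$. Since $w^{r+1}\in\F_{q^2}$, we get
\[T(w^{r+1})=2\big(w^{r+1}+w^{q(r+1)}\big)=2w^{r+1}(z^{r+1}+1)\neq0\enspace,\]
as claimed.\qed
\end{proof}

\section{Bentness and Signs of the Component Functions}
 \label{sec:main}
The following statement contains \cite[Theorem~6]{CaKh25}. There, the form (\ref{eq:conc}) and dual-bentness are claimed for $\alpha=1$, $k$
odd and $j\in\{0,2k\}$, and the signs are not counted.

\begin{theorem}
 \label{th:main}
For $n=4k$, $j\not\equiv k\pmod2$ and any nonzero $b$ with $b^q=-b$, the function $F$ in (\ref{eq:F}) is a cubic vectorial bent function.
Every component $f_\alpha$, $\alpha\in\fq^*$, has the following properties.
\begin{enumerate}
\item[(i)] In a suitable basis of $\fthreen$, it is an MMF function of the form (\ref{eq:conc}), with $d=k$, $\pi$ the identity, and all
    $g_v$ quadratic bent.
\item[(ii)] It is dual-bent.
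\item[(iii)] It is not weakly regular. Its sign is plus at $q^3(q+1)/2$ points and minus at the other $q^3(q-1)/2$ points.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:split},
\[f_\alpha(u+v+w)=\Tr_k\big(\alpha(u*v)\big)+g_v(w)\enspace,\qquad g_v=\Tr_k(\alpha G_v)\enspace,\]
where each $g_v$ is a quadratic form on $W$ over $\fthree$. The term $\Tr_k(\alpha vw^{q+1})$ of $g_v(w)$ is linear in $v$, quadratic in
$w$ and not identically zero, while the other terms of $f_\alpha$ are quadratic. So $f_\alpha$ is cubic.

\smallskip
\noindent\emph{The first summand is an inner product.} For $v\neq0$, the additive map $u\mapsto u*v$ is injective by Lemma~\ref{le:par}, so
it is onto $\fq$. Thus the bilinear pairing $\Tr_k(\alpha(u*v))$ between the $k$-dimensional spaces $U$ and $V$ is nondegenerate. In dual
bases of $U$ and $V$, it becomes $u\cdot v$.

\smallskip
\noindent\emph{Every $g_v$ is nondegenerate.} The polar form of $G_v$ is
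\[B_v(w,z)=G_v(w+z)-G_v(w)-G_v(z)=T\big(v(w^qz+wz^q)+b(w^rz+wz^r)\big)\enspace.\]
Fix a nonzero $w\in W$ and take $z=\lambda w\in W$ with $\lambda\in V$. Since $\lambda+\lambda^q=0$, the term containing $v$ disappears.
Since $b(\lambda+\lambda^r)=1*\lambda$ lies in $\fq$, we are left with
\begin{equation}
 \label{eq:polar}
B_v(w,\lambda w)=(1*\lambda)\,T(w^{r+1})\enspace.
\end{equation}
By Lemma~\ref{le:par}, this is an injective additive function of $\lambda\in V$, so it takes every value in $\fq$. Hence
$\Tr_k(\alpha B_v(w,z))\neq0$ for some $z\in W$. In any basis of $W$, therefore, $g_v(w)=w^{\top}A_vw$ with $A_v$ symmetric and nonsingular.
In particular, $g_v$ is bent.

We have written $f_\alpha$ as $u\cdot v+w^{\top}A_vw$, which proves (i). By Proposition~\ref{pr:conc}, $f_\alpha$ is bent and dual-bent, and
its signs are the numbers $\varepsilon_v=\pm1$ for $v\in V$, each taken at $q^3$ points.

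\smallskip
\noindent\emph{The signs add up to $1$.} We have
\[q\sum_{v\in V}\varepsilon_v=\sum_{w\in W}\omega^{g_0(w)}\sum_{v\in V}\omega^{\Tr_k(\alpha vw^{q+1})}=q\enspace.\]
Indeed, for $w\neq0$ the map $v\mapsto\alpha vw^{q+1}$ is a bijection from $V$ onto $\fq$, so only $w=0$ contributes. Thus exactly $(q+1)/2$
of the $q$ signs $\varepsilon_v$ are plus and $(q-1)/2$ are minus. As $q\geq3$, both occur, which proves (iii).\qed
\end{proof}

The directions used above are already present in \cite{CaKh25}. The subfield $U$ is used there in the same role, and the directions
$\lambda w$ in (\ref{eq:polar}) agree modulo $U$ with roots of a linearized polynomial found there. Lemma~\ref{le:split} is what makes them
visible and reduces their evaluation to one line.

\begin{example}
Take $k=1$, $j=0$ and $b=I$, where $I^2=-1$. Choose $\theta\in\F_{81}$ with $\theta^2=1+I$, so that $W=\theta\F_9$. For $v=sI$ and
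$w=\theta(w_1+w_2I)$ with $s,w_1,w_2\in\fthree$, Lemma~\ref{le:split} gives
\[F(u+v+w)=us+(s-1)w_1^2+w_1w_2+(s+1)w_2^2\enspace.\]
The matrix of the quadratic form in $(w_1,w_2)$ has determinant $s^2+1\neq0$. The sign is minus for $s=0$ and plus for $s=\pm1$.
\end{example}

\begin{remark}
 \label{re:deriv}
Write $D_cf(x)=f(x+c)-f(x)$. In \cite{CaKh25}, the general claim that $f_\alpha$ is not weakly regular is derived from the identity
$W_{D_cf}(y)=W_{D_cf}(-y)$, which is stated in Theorem~5 of that paper for all weakly regular bent functions $f$. This identity does not
hold in odd characteristic. The function $f(x)=x^2$ on $\fthree$ is weakly regular bent, but $D_1f(x)=2x+1$, so $W_{D_1f}(2)=3\omega$ and
$W_{D_1f}(-2)=0$. The conclusion drawn there is nevertheless correct, and the last step of our proof establishes it without this identity.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} remains true for every prime $p\equiv3\pmod4$, with $q=p^k$, $r=p^j$ and $\omega=e^{2\pi i/p}$. The congruence
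$q-r\equiv2\pmod4$ needed in Lemma~\ref{le:par} still holds, and only nonzero constants change elsewhere. The trace acts on $U$ as
multiplication by $4$, so Lemma~\ref{le:split} holds with $u*v=4b(uv^r+u^rv)$ and $G_v(w)=T(4vw^{q+1}+bw^{r+1})$. The right-hand side of
(\ref{eq:polar}) is divided by $4$, and $\alpha vw^{q+1}$ becomes $16\alpha vw^{q+1}$ in the sum of the signs. In
Proposition~\ref{pr:conc}, the one-variable Gauss sums are $\pm i\sqrt p$, and completing the square gives $(4A)^{-1}$ in place of $A^{-1}$
in the dual.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Al61}
Albert, A.A.: Generalized twisted fields. Pacific J. Math. \textbf{11}, 1--8 (1961)

\bibitem{CaKh25}
Carlet, C., Kholosha, A.: Results on cubic bent and weakly regular bent $p$-ary functions leading to a class of cubic ternary not weakly
regular bent functions. arXiv:2512.19313 (version of December 2025)

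\bibitem{CeMcGMei12}
\c{C}e\c{s}melio\u{g}lu, A., McGuire, G., Meidl, W.: A construction of weakly and non-weakly regular bent functions. J. Combin. Theory
Ser.~A \textbf{119}, 420--429 (2012)

\bibitem{CeMei24}
\c{C}e\c{s}melio\u{g}lu, A., Meidl, W.: Vectorial bent functions with non-weakly regular components. IEEE Trans. Inf. Theory \textbf{70}
(2024)

\bibitem{CeMeiPo13}
\c{C}e\c{s}melio\u{g}lu, A., Meidl, W., Pott, A.: Generalized Maiorana-McFarland class and normality of $p$-ary bent functions. Finite
Fields Appl. \textbf{24}, 105--117 (2013)

\bibitem{CeMeiPo20}
\c{C}e\c{s}melio\u{g}lu, A., Meidl, W., Pott, A.: Vectorial bent functions in odd characteristic and their components. Cryptogr. Commun.
\textbf{12}, 899--912 (2020)

\bibitem{KuScWe85}
Kumar, P.V., Scholtz, R.A., Welch, L.R.: Generalized bent functions and their properties. J. Combin. Theory Ser.~A \textbf{40}, 90--107
(1985)

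\bibitem{Mei22}
Meidl, W.: A survey on $p$-ary and generalized bent functions. Cryptogr. Commun. \textbf{14}, 737--782 (2022)

\bibitem{Pe26}
Pelen, R.M.: Association schemes from vectorial generalized Maiorana-McFarland bent functions with non-weakly regular components.
arXiv:2609.33107 (2026)

\bibitem{Ro76}
Rothaus, O.S.: On ``bent'' functions. J. Combin. Theory Ser.~A \textbf{20}, 300--305 (1976)

\end{thebibliography}

\end{document}
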